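\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{The Nitsche--Hopf inequality with prescribed slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be the Gaussian curvature and $W=\sqrt{1+|\nabla u|^2}$ the slope factor at the center of a minimal graph over a disk of radius $R$. Kalaj and Zhu proved that $R^2W^2|K|<\pi^2/2$. We prove
\[
R^2W^2|K|<\frac{\pi^2}{4}\Bigl(1+\frac1{W^2}\Bigr)+\Bigl(1+\frac{\pi^2}4\Bigr)\frac{W-1}{W^2(W+1)} .
\]
The right side decreases from $\pi^2/2$ to $\pi^2/4$, and the coefficient $1+\pi^2/4$ is best possible. We express the optimal bound for each $W$ as a maximum along a curve of Scherk graphs, enclose it between elementary functions that differ by less than four percent, and find its asymptotics at both ends. The extremal Scherk graphs lie over kites when $W$ is near $1$, and over quadrilaterals without any symmetry when $W$ is large.
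\end{abstract}

\maketitle

\section{Introduction and main results}

Let $u$ solve the minimal surface equation in a disk of radius $R$, and consider
\[
K=\frac{u_{xx}u_{yy}-u_{xy}^2}{(1+|\nabla u|^2)^2},\qquad W=\sqrt{1+|\nabla u|^2}
\]
at the center. Heinz \cite{He} bounded $R^2|K|$ by an absolute constant, and Hopf \cite{Ho} did the same for $R^2W^2|K|$. When $W=1$ the best constant is $\pi^2/2$, by Finn and Osserman \cite{FO}. Kalaj and Melentijevi\'c \cite{KM} obtained $R^2|K|<\pi^2/2$ for all slopes. Kalaj and Zhu \cite{KZ} then settled the Nitsche--Hopf conjecture by proving
\begin{equation}\label{eq:KZ}
R^2W^2|K|<\pi^2/2 .
\end{equation}

The examples that make \eqref{eq:KZ} sharp are horizontal at the center. We ask for the best bound at each slope, namely
\[
\Phi(W)=\sup\{R^2W^2|K| : \text{the slope factor at the center equals } W\},\qquad W\ge1 .
\]
Kalaj \cite{K2} characterized the corresponding supremum for a prescribed normal through the solution of a Beltrami equation. The best explicit estimates known to us are
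\begin{equation}\label{eq:known}
\frac{\pi^2}4\Bigl(1+\frac1{W^2}\Bigr)\le\Phi(W)\le\min\Bigl\{\frac{\pi^2}2,\ \frac{8\pi^2}{27}\Bigl(1+\frac1{W^2}\Bigr)\Bigr\}.
\end{equation}
The second entry of the minimum comes from Hall's coefficient inequality \cite{Ha}; see \cite{K2}. The lower bound follows from \cite{K2} and the reverse Heinz inequality of Bo\v zin and Melentijevi\'c \cite{BM}. These estimates leave open even the limit of $\Phi$ at infinity. Our first theorem improves the upper bound for every $W>1$.

\begin{theorem}[Hopf estimate with prescribed slope]\label{thm:main}
At the center of every minimal graph over a disk of radius $R$,
\[
R^2W^2|K|<\frac{\pi^2}{4}\Bigl(1+\frac1{W^2}\Bigr)+\Bigl(1+\frac{\pi^2}4\Bigr)\frac{W-1}{W^2(W+1)} .
\]
The coefficient $1+\pi^2/4$ cannot be lowered.
\end{theorem}

The right side decreases strictly from $\pi^2/2$ to $\pi^2/4$, so \eqref{eq:KZ} is contained in the theorem.

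To describe $\Phi$ itself we use the parameters of \cite{KZ}. For $0<A\le B\le1$ put
\[
\kappa=\sqrt{1-A^2},\qquad \eps=\sqrt{1-B^2},\qquad t=AB,\qquad
w=1-\frac{4(1+t)\kappa^2\eps^2}{t^2(A+B)^2},
\]
and call $(A,B)$ \emph{admissible} if $w>0$. Throughout, $h=\pi/2$. Define
\[
a=\frac{\kappa(1+t+\eps^2)}{B(A+B)},\qquad b=\frac{\eps(1+t+\kappa^2)}{A(A+B)},\qquad
m(\tau)=ha-\kappa\tau,\qquad n(\tau)=hb+\eps\tau,
\]
\[
G(\tau)=B\cos m(\tau)-A\cos n(\tau)+(A+B)\sin\tau .
\]
For an admissible pair, $G$ has exactly one zero $Z$ in $[0,1/5]$ (Lemma~\ref{lem:zero}). Set
\[
S=G'(Z),\qquad \Delta=\cos m(Z)+\cos n(Z),\qquad W_{A,B}=\frac{S}{t\Delta}.
\]
Geometrically, $A$ and $B$ are the sines of the angles of a bicentric quadrilateral, that is, one having both an incircle and a circumcircle. Kites correspond to $B=1$ and isosceles trapezoids to $A=B$.

\begin{theorem}[The optimal bound]\label{thm:opt}
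\leavevmode
\begin{enumerate}
\item[(i)] For each $W\ge1$ the values of $R^2W^2|K|$ fill the interval $[0,\Phi(W))$, and
\[
\Phi(W)=\max\{\pi^2(1+AB)/S^2:\ (A,B)\text{ admissible},\ W_{A,B}=W\}.
\]
\item[(ii)] For $W>1$ write
\[
\Phi(W)=\frac{\pi^2}4\Bigl(1+\frac1{W^2}+\frac{\theta(W)}{W^2}\,\frac{W-1}{W+1}\Bigr).
\]
Then
\[
\theta_0:=\frac{4(\pi^2-4\pi+8)}{(\pi+2)^2}<\theta(W)<1+\frac4{\pi^2}=:\theta_\infty .
\]
The two constants are the limits of $\theta(W)$ as $W\to1$ and as $W\to\infty$, respectively.
\item[(iii)] There is $W_0>1$ such that for $1<W<W_0$ the maximum in {\rm(i)} is attained only by a kite. In this range $\Phi$ is given parametrically by
\[
\Phi=\frac{\pi^2(1+A)}{S^2},\qquad W=\frac{S}{A(1+\cos\kappa v)},\qquad S=(1+A)\sin v+\kappa\sin\kappa v,
\]
where $v\in(0,h]$ solves $\cos\kappa v+(1+A)\cos v=A$.
\item[(iv)] As $W\to\infty$,
\[
\Phi(W)=\frac{\pi^2}4+\frac{\pi^2+2}{2W^2}-\frac{\pi^{3/2}}{W^{5/2}}+O(W^{-3}).
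\]
For large $W$, no maximizing quadrilateral has a nontrivial symmetry.
\end{enumerate}
\end{theorem}

Here $\theta_0=0.802\ldots$ and $\theta_\infty=1.405\ldots$, and the resulting two bounds for $\Phi(W)$ differ by less than four percent at every $W$. One might expect the symmetric trapezoidal graphs studied in \cite{K1} to be extremal. Parts (iii) and (iv) show that this fails near both ends, and that no symmetric family gives $\Phi$ on the whole range. We do not evaluate the maximum in (i) in closed form for intermediate $W$, and our $W_0$ is not explicit.

The main difficulty is that the last term in Theorem~\ref{thm:main} is of order $W^{-2}$, and its coefficient is reached only as the quadrilateral degenerates. We therefore work with the magnified quantity
\begin{equation}\label{eq:k}
k=\frac{4(1+t)-S^2}{t^2\Delta^2},\qquad\text{for which}\qquad
\frac{\pi^2(1+t)}{S^2}=\frac{\pi^2}4\Bigl(1+\frac{k}{W_{A,B}^2}\Bigr).
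\end{equation}
Both theorems rest on the following statement, in which
\[
y=tw,\qquad \sigma=\frac{t(1-w)}{1+t},\qquad\text{so that}\qquad t=y+(1+t)\sigma .
\]

\begin{theorem}[Scalar inequalities]\label{thm:scalar}
For every admissible pair,
\[
k\le1+\theta_\infty(1-y)-\frac{\sigma}{200},\qquad W_{A,B}\ge\frac2y-1 .
\]
The second inequality is strict unless $A=B=1$.
\end{theorem}

The reduction to Scherk graphs goes back to \cite{FO} and is taken from \cite{K1,KM}; its sharpness is due to Kalaj \cite{K2}. The harmonic-measure coordinates, the equation $G=0$ and the formula $W^2|K|=\pi^2(1+t)/S^2$ are those of \cite{KZ}. The new ingredient is an exact decomposition of $k$ into an algebraic term and a positive quadratic form. The variables of this form satisfy a linear differential system in $\tau$, and this gives estimates that stay accurate under degeneration.

Section~\ref{sec:scherk} computes $W$ and $K$ on the Scherk family. Section~\ref{sec:identity} establishes the decomposition, Section~\ref{sec:scalar} proves Theorem~\ref{thm:scalar}, and Section~\ref{sec:end} deduces the main results. The appendices treat the trapezoids and the expansion at the square.

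\section{The Scherk comparison family}\label{sec:scherk}

\subsection{The comparison theorem}
A \emph{Scherk graph} over a convex quadrilateral is a minimal graph that tends to $+\infty$ on two opposite sides and to $-\infty$ on the other two. It exists exactly when the two pairs of opposite sides have equal total length. It is unique up to sign and an additive constant \cite{JS}.

\begin{theorem}[{\cite[Theorem 1.4]{KM}}]\label{thm:comp}
For every minimal graph over $\D$ there is a bicentric quadrilateral $Q$, inscribed in $\T$ and containing $0$, whose Scherk graph has the same value of $W$ and a strictly larger value of $|K|$ over $0$.
\end{theorem}

We also use the Weierstrass representation \cite{Du}. If $f$ is a univalent harmonic map of $\D$ with $\overline{f_{\bar z}}=g^2f_z$ and $g:\D\to\D$ is holomorphic, then $(f,\,2\operatorname{Im}\int gf_z\,dz)$ parametrizes a minimal graph, with
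\begin{equation}\label{eq:WK}
K=-\frac{4|g'|^2}{|f_z|^2(1+|g|^2)^4},\qquad W=\frac{1+|g|^2}{1-|g|^2}.
\end{equation}

\subsection{Parameters}
Let $Q$ be bicentric and inscribed in $\T$, with vertices $P_1,\dots,P_4$ in positive order and angles $\alpha_j$. After a reflection and relabeling, $\alpha_1\le\alpha_2\le h$. Put $A=\sin\alpha_1$ and $B=\sin\alpha_2$. Every pair $0<A\le B\le1$ occurs: circumscribe a quadrilateral with angles $\alpha_1,\alpha_2,\pi-\alpha_1,\pi-\alpha_2$ about a circle, and rescale. After a rotation,
\[
P_1=e^{\ii(\varphi+\alpha_2)},\quad P_2=e^{-\ii\alpha_1},\quad P_3=e^{\ii(\varphi-\alpha_2)},\quad P_4=e^{\ii\alpha_1}.
\]
Equality of the sums of opposite sides reads $\tan\frac\varphi2=\sin\frac{\alpha_1+\alpha_2}2/\cos\frac{\alpha_1-\alpha_2}2$. Hence
\[
e^{\ii\varphi}=\frac{\kappa\eps+\ii(A+B)}{1+t}.
\]
The area is $2t\sin\varphi$ and the semiperimeter is $2(A+B)/\sqrt{1+t}$, so the inradius is $r=t/\sqrt{1+t}$.

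Only the arc from $P_1$ to $P_2$ can have length at least $\pi$. Thus $0\in Q$ if and only if $\alpha_1+\alpha_2+\varphi>\pi$, that is, $(2+t)\kappa\eps<t(1+t)$. Since
\[
t^2(A+B)^2w=t^2(1+t)^2-(2+t)^2\kappa^2\eps^2,
\]
this is exactly admissibility.

\subsection{Slope and curvature at the center}
For completeness we rederive the formulas of \cite{KZ}, together with a formula for $W$.

\begin{proposition}\label{prop:formulas}
If $(A,B)$ is admissible, the Scherk graph over $Q$ satisfies, over $0$,
\[
W=W_{A,B},\qquad W^2|K|=\pi^2(1+t)/S^2 .
\]
\end{proposition}

\begin{proof}
Put $E_j=P_{j+1}-P_j$ and $\zeta_j=(-1)^j\overline{E_j}/|E_j|$. The arc $I_j$ from $\zeta_{j-1}$ to $\zeta_j$ has length $\alpha_j$. Let $f$ be the Poisson integral of the function equal to $P_j$ on $I_j$. It is a diffeomorphism onto $Q$ by the Rad\'o--Kneser--Choquet theorem. Since $\sum E_j\zeta_j^l=0$ for $l=0,1,2$,
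\[
f_z=\frac1{2\pi\ii}\sum_j\frac{E_j}{\zeta_j-z}=\frac{C}{\prod_j(z-\zeta_j)},\qquad \overline{f_{\bar z}}=z^2f_z .
\]
The height function for $g(z)=z$ is $\pi^{-1}\sum(-1)^j|E_j|\log|z-\zeta_j|$, so we obtain the Scherk graph. The residue at $\zeta_1$ and the relation $|E_1|=r(\cot\frac{\alpha_1}2+\cot\frac{\alpha_2}2)$ give $|C|=2r(A+B)/\pi$.

Let $z=f^{-1}(0)$, and let $\omega_j/\pi$ be the harmonic measure of $I_j$ at $z$. Write
\[
\omega_1+\omega_3=h+Z,\qquad \omega_1-\omega_3=m,\qquad \omega_2-\omega_4=n .
\]
The equation $\sum\omega_jP_j=0$ becomes
\[
e^{\ii\varphi}\bigl(\eps(h+Z)+\ii Bm\bigr)+\kappa(h-Z)-\ii An=0 .
\]
Taking real parts, before and after multiplication by $e^{-\ii\varphi}$, gives $m=m(Z)$ and $n=n(Z)$.

If $c_j$ is the midpoint of $I_j$, then
\[
\sin\omega_j=\frac{(1-|z|^2)\sin(\alpha_j/2)}{|z-\zeta_{j-1}||z-\zeta_j|},\qquad
\cot\omega_j=\frac{(1+|z|^2)\cos(\alpha_j/2)-2\operatorname{Re}(\bar zc_j)}{(1-|z|^2)\sin(\alpha_j/2)} .
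\]
With $\Pi=(1-|z|^2)^2/\prod|z-\zeta_j|$, the first formula yields
\begin{equation}\label{eq:Pi}
\cos m+\sin Z=2\sin\omega_1\sin\omega_3=A\Pi,\qquad \cos n-\sin Z=2\sin\omega_2\sin\omega_4=B\Pi .
\end{equation}
Thus $G(Z)=0$ and $\Delta=(A+B)\Pi$. Lemma~\ref{lem:zero} will identify this zero with the one in the introduction.

Since $2\ii\sum c_j\sin(\alpha_j/2)=\sum(\zeta_j-\zeta_{j-1})=0$, the second formula gives
\[
2(A+B)W=\sum_j(1-\cos\alpha_j)\cot\omega_j
=\frac{2(\cos Z+\kappa\sin m)}{A\Pi}+\frac{2(\cos Z+\eps\sin n)}{B\Pi}=\frac{2S}{t\Pi}.
\]
So $W=S/(t\Delta)$. Finally, \eqref{eq:WK} gives $W^2|K|^{1/2}=2/(|C|\Pi)=\pi\sqrt{1+t}/(t\Delta)$.
\end{proof}

\subsection{Sharpness of the comparison}
The next lemma and its approximation argument are due to Kalaj \cite{K2}.

\begin{lemma}\label{lem:sharp}
Let $(A,B)$ be admissible. Every number in $[0,\pi^2(1+t)/S^2)$ is the value of $W^2|K|$ at the center of a minimal graph over $\D$ with $W=W_{A,B}$.
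\end{lemma}

\begin{proof}
For each holomorphic $\nu:\D\to\D$ there is a univalent harmonic map with $\overline{f_{\bar z}}=\nu f_z$, $f(0)=0$ and $f_z(0)>0$ that is the Poisson integral of a monotone map $\T\to\T$. If $\sup|\nu|<1$, it extends to a homeomorphism of $\overline\D$ onto itself \cite{HS}. If $\nu$ is a finite Blaschke product, it is unique \cite{BLW}.

Precompose the Scherk projection with an automorphism $g$ of $\D$ to obtain such a map $f$, with $\nu=g^2$. For $\rho<1$ let $f^\rho$ correspond to $\nu(z)=g(\rho z)^2$. By Helly's theorem, the $f^\rho$ converge along a sequence $\rho\to1$ to the Poisson integral of a monotone map $\T\to\T$. Heinz's lower bound for $f^\rho_z(0)$ and Hurwitz's theorem for harmonic maps \cite{Du} show that the limit is univalent and normalized. By uniqueness it equals $f$.

By \eqref{eq:WK}, the graphs with data $(f^\rho,g(\rho z))$ have slope factor $W_{A,B}$ at the center, and their curvatures there converge to that of the Scherk graph. Dilations and planes supply all smaller values.
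\end{proof}

\section{Normalized coordinates and the exact identity}\label{sec:identity}

\subsection{Algebraic relations}
Fix an admissible pair and write
\[
d=B-A,\qquad s=A^2+B^2,\qquad D_1=1+t+\kappa^2,\qquad D_2=1+t+\eps^2 .
\]
We have
\begin{equation}\label{eq:ke}
\kappa^2\eps^2=(1+t)^2-(A+B)^2=(1-t)^2-d^2=1+t^2-s=\tfrac14t(A+B)^2\sigma .
\end{equation}
Consequently
\begin{equation}\label{eq:basic}
A+B\le1+t,\qquad d\le1-t,\qquad \kappa^2\eps^2\le\tfrac12t^2(1-w),\qquad 1+\tfrac12t^2\le s\le1+t^2 .
\end{equation}

\begin{lemma}\label{lem:alg}
Put $k_0=2-y-\sigma=2-t+t\sigma$ and $S_0=A+B+B\kappa a+A\eps b$. Then
\begin{gather}
1-a^2=A^2w,\qquad 1-b^2=B^2w,\label{eq:ab}\\
S_0=\frac{D_1D_2}{A+B}=(A+B)k_0\ge2,\qquad A^2(1+\eps b)+B^2(1+\kappa a)=2,\label{eq:S0}\\
\kappa\le a\le4\kappa,\qquad \eps\le tb .\label{eq:ka}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:ke},
\[
\kappa^2D_2^2=\kappa^2(A+B)^2+\kappa^2\eps^2\bigl(4(1+t)-(A+B)^2\bigr).
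\]
Together with $B^2-\kappa^2+\kappa^2\eps^2=t^2$, this gives the first identity in \eqref{eq:ab}. The second follows by symmetry. The identities in \eqref{eq:S0} follow from
\begin{gather*}
(A+B)^2+\kappa^2D_2+\eps^2D_1=D_1D_2=4-(2+t)d^2=(2-t)(A+B)^2+4\kappa^2\eps^2,\\
B\kappa^2D_2+A\eps^2D_1=(A+B)(2-s).
\end{gather*}
Moreover $D_1D_2\ge4-(2+t)(1-t)^2\ge2+2t\ge2(A+B)$, an inequality also proved in \cite{KZ}. For \eqref{eq:ka}, use $\frac12\le B(A+B)\le D_2\le2$ and $BD_1-(A+B)=(1+t)d\ge0$.
\end{proof}

In particular $0\le b\le a<1$, and
\begin{equation}\label{eq:eta}
\eta:=a^2-b^2=wd(A+B)\ge2yd .
\end{equation}

\subsection{The linear system}
With $m=m(\tau)$ and $n=n(\tau)$, define
\begin{align*}
\Theta_1&=\frac{\cos m-\kappa a\sin\tau}{A^2w},& V_1&=\frac{\sin m-a\cos\tau}{A^2w},\\
\Theta_2&=\frac{\cos n+\eps b\sin\tau}{B^2w},& V_2&=\frac{\sin n-b\cos\tau}{B^2w}.
\end{align*}
Differentiation gives
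\begin{equation}\label{eq:ode}
\Theta_1'=\kappa V_1,\qquad \Theta_2'=-\eps V_2,\qquad
V_1'=-\kappa\Theta_1+\frac{a\sin\tau}w,\qquad V_2'=\eps\Theta_2+\frac{b\sin\tau}w .
\end{equation}
By \eqref{eq:ab}, at $\tau=0$ we have $(\Theta_1,V_1)=(\vartheta(a),\psi(a))$ and $(\Theta_2,V_2)=(\vartheta(b),\psi(b))$, where
\[
\vartheta(\xi)=\frac{\cos h\xi}{1-\xi^2},\qquad \psi(\xi)=\frac{\sin h\xi-\xi}{1-\xi^2}.
\]

\subsection{The decomposition}
\begin{proposition}\label{prop:id}
At $\tau=Z$ we have $k=k_0+J$, where
\begin{equation}\label{eq:J}
J=\frac{w^2}{\Delta^2}\Bigl\{(1+t)\bigl[t^2(\Theta_2-\Theta_1)^2+A^2V_1^2+B^2V_2^2\bigr]-2t\kappa\eps V_1V_2\Bigr\},
\end{equation}
and
\begin{equation}\label{eq:Delta}
k_0\Delta=w\bigl[A^2(1+\eps b)\Theta_1+B^2(1+\kappa a)\Theta_2\bigr].
\end{equation}
\end{proposition}

\begin{proof}
Let $\mu=(D_1D_2,\,B^2D_1,\,A^2D_2)$ and $c=(A+B,\,B\kappa,\,A\eps)$. Then
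\[
\sum\mu_i=(D_1+A^2)(D_2+B^2)-t^2=4(1+t).
\]
The vector $X^0=(1,a,b)$ satisfies $\mu_iX_i^0=S_0c_i$ and $c\cdot X^0=S_0$. It therefore lies in the kernel of the quadratic form $F(X)=\sum\mu_iX_i^2-(c\cdot X)^2$.

Take $X=(\cos Z,\sin m,\sin n)$, so that $c\cdot X=S$. Then
\[
4(1+t)-S^2=F(X)+D_1D_2\sin^2Z+B^2D_1\cos^2m+A^2D_2\cos^2n .
\]
Subtracting $X^0\cos Z$ from $X$ gives
\[
F(X)=F(0,A^2wV_1,B^2wV_2)=t^2w^2\bigl\{(1+t)(A^2V_1^2+B^2V_2^2)-2t\kappa\eps V_1V_2\bigr\}.
\]
In the other three terms substitute \eqref{eq:Pi}, and use $BD_1-AD_2=2(1+t)d$ and $D_1+D_2=4-d^2$. Their sum is
\[
(1+t)(2\sin Z-td\,\Pi)^2+t^2D_1D_2\Pi^2=(1+t)(2\sin Z-td\,\Pi)^2+k_0t^2\Delta^2 .
\]
Also by \eqref{eq:Pi},
\[
A^2w\Theta_1=A\Pi-(1+\kappa a)\sin Z,\qquad B^2w\Theta_2=B\Pi+(1+\eps b)\sin Z .
\]
Eliminating $\sin Z$ gives \eqref{eq:Delta}. These two relations and \eqref{eq:S0} also give $t^2w(\Theta_2-\Theta_1)=2\sin Z-td\,\Pi$, which completes the proof of \eqref{eq:J}.
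\end{proof}

\section{Proof of the scalar inequalities}\label{sec:scalar}

\subsection{Initial values}
For $0\le\xi\le1$ put $q=1-\xi^2$. Euler's products can be written as
\[
\vartheta(\xi)=\frac\pi4\prod_{j\ge1}\Bigl(1+\frac q{4j(j+1)}\Bigr),\qquad
\frac{\sin h\xi}{\xi}=\prod_{j\ge1}\Bigl(1+\frac q{4j^2-1}\Bigr).
\]
So $\vartheta$ and $\psi/\xi$ are increasing convex functions of $q$. As $q$ goes from $0$ to $1$, the first goes from $\pi/4$ to $1$, and the second from $1/2$ to $h-1<4/7$. Since $\sum1/(4j(j+1))=1/4$, we obtain
\begin{equation}\label{eq:one}
\frac\pi{16}\le\frac{d\vartheta}{dq}\le\frac14,\qquad
\frac\pi4\Bigl(1+\frac q4\Bigr)\le\vartheta\le1,\qquad
\frac\xi2\le\psi\le\frac\xi2\Bigl(1+\frac q7\Bigr)\le\frac12 .
\end{equation}

\subsection{Location of the zero}
\begin{lemma}\label{lem:zero}
On $[0,1/5]$ we have $V_1,V_2\ge0$, and $G$ has exactly one zero there. It is the number $Z$ of Proposition~\ref{prop:formulas}, and
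\begin{equation}\label{eq:Z}
Z\le0.505\,yd\,(1+t/2)\le0.38\,\eta,\qquad \frac{\sin Z}w\le\frac34td\le\frac3{16}.
\end{equation}
\end{lemma}

\begin{proof}
Let $0\le\tau\le1/5$. The addition formulas give $\sin n\ge\sin(hb)\cos\tau$ and $\sin m\ge\sin(ha)\cos\tau-a\tau\cos(ha)$. By \eqref{eq:one}, $V_2\ge0$ and $V_1\ge a(\frac12\cos\tau-\tau)\ge0$. Therefore
\begin{equation}\label{eq:Gp}
G'=(A+B)\cos\tau+B\kappa\sin m+A\eps\sin n\ge S_0\cos\tau\ge2\cos\tau .
\end{equation}
Next, $-G(0)=y\bigl(B\vartheta(b)-A\vartheta(a)\bigr)$, so
\[
0\le-G(0)\le y(d+A\eta/4)\le yd(1+t/2)\le\tfrac38<2\sin\tfrac15 .
\]
Thus there is exactly one zero in $[0,1/5]$, and its sine is at most $\frac12yd(1+t/2)$. The bounds \eqref{eq:Z} follow from \eqref{eq:eta} and $\tau\le1.01\sin\tau$.

It remains to identify this zero. The conditions $|m(\tau)|<h+\tau$ and $|n(\tau)|<h-\tau$ define an interval. It contains $0$, and it contains the zero of Proposition~\ref{prop:formulas} because all $\omega_j$ are positive. On this interval $|\tau|<h$, so $0\le m,n<\pi$ by \eqref{eq:ka}, and $G'>0$. Since $G(0)\le0$, that zero is the first nonnegative zero of $G$.
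\end{proof}

\subsection{Estimates along the linear system}
Put $\lambda=w(A^4+B^4)/s$. Then
\begin{equation}\label{eq:lam}
\lambda-A^2w=\frac{B^2\eta}s\ge\frac{B^2\eta}2,\qquad \lambda\ge\frac45B^2w ,
\end{equation}
the second because $A^4-\frac45A^2B^2+\frac15B^4\ge0$.

\begin{lemma}\label{lem:flow}
At $\tau=Z$,
\begin{gather}
\vartheta(b)-\eta/4\le\Theta_1,\Theta_2\le\vartheta(b),\label{eq:Th}\\
t^2(\Theta_2-\Theta_1)^2+A^2V_1^2\le\tfrac14A^2a^2(1+\lambda/4)^2,\label{eq:V1}\\
V_2^2\le\tfrac14b^2(1+\lambda/4)^2(1+3.1\,ytd),\label{eq:V2}\\
\tfrac\pi4ws(1+\lambda/4)\le\Delta\le2w/k_0 .\label{eq:Dbd}
\end{gather}
\end{lemma}

\begin{proof}
We work on $[0,Z]$. By \eqref{eq:ode}, $\Theta_1\ge\vartheta(a)\ge\pi/4$ and $\Theta_2\le\vartheta(b)\le1$. By \eqref{eq:ka} and \eqref{eq:Z}, $V_1'\le\kappa(3-\pi)/4\le0$. Hence $0\le V_1\le\psi(a)\le1/2$. Also $V_2'\le b(t+\tau/w)$, so
\[
V_2-\psi(b)\le bZ\Bigl(t+\frac Z{2w}\Bigr)\le0.505\,b\,ytd\,(1+t/2)\bigl(1+0.38(1-t)\bigr)\le0.8\,b\,ytd .
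\]
Since $ytd\le t^2(1-t)\le4/27$, we get $V_2\le0.62$. Now \eqref{eq:one} and $Z\le0.38\eta$ give
\[
\vartheta(b)-\eta/4\le\vartheta(a)\le\Theta_1\le\vartheta(a)+0.19\eta\le\vartheta(b),\qquad
\Theta_2\ge\vartheta(b)-0.24\eta .
\]
This proves \eqref{eq:Th}.

By \eqref{eq:Th}, \eqref{eq:lam} and $\eta\le a^2$,
\[
t^2(\Theta_2-\Theta_1)^2\le\tfrac1{16}A^2B^2a^2\eta\le\tfrac18A^2a^2(\lambda-A^2w).
\]
Adding $A^2V_1^2\le\frac14A^2a^2(1+A^2w/4)^2$ gives \eqref{eq:V1}.

Since $B^2w\ge y\ge4ytd$,
\[
V_2\le\frac b2\Bigl(1+\frac{B^2w}7+1.6\,ytd\Bigr)\le\frac b2\Bigl(1+\frac{B^2w}5+1.4\,ytd\Bigr)\le\frac b2\Bigl(1+\frac\lambda4\Bigr)(1+1.4\,ytd).
\]
Squaring and using $ytd\le4/27$ gives \eqref{eq:V2}.

The upper bound in \eqref{eq:Dbd} follows from \eqref{eq:Delta}, \eqref{eq:S0} and $\Theta_i\le1$. For the lower bound, $G(Z)=0$ implies $0<\cos m(Z)\le\cos n(Z)$. Hence $0\le n\le m<h$ throughout $[0,Z]$, and
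\[
(\cos m+\cos n)'=\kappa\sin m-\eps\sin n\ge0 .
\]
Thus $\Delta\ge w\bigl(A^2\vartheta(a)+B^2\vartheta(b)\bigr)$, and \eqref{eq:one} applies.
\end{proof}

\subsection{The bound for $k$}
Discard the last term of \eqref{eq:J}, which is nonpositive, and apply Lemma~\ref{lem:flow}. We get
\[
J\le\frac4{\pi^2}(J_1+J_2),\qquad J_1=\frac{1+t}{s^2}(A^2a^2+B^2b^2),\qquad J_2=3.1\,wt^2d\,\frac{(1+t)B^2b^2}{s^2}.
\]
By \eqref{eq:ab} and \eqref{eq:ke},
\[
J_1=1-y+(1-w)\frac{1+t-s}s+w\,\frac{2t\kappa^2\eps^2-d^2(2s+t-1)}{s^2}.
\]
Here $2s+t-1\ge s^2$, because $(s-1)^2\le t$. Also $1+t-s\le t(1-t/2)$ and $\kappa^2\eps^2\le ts\sigma/2$. Therefore
\begin{equation}\label{eq:J1}
J_1\le1-y-wd^2+\sigma\,\frac{(1+t)(1-t/2)+t^2}s\le1-y-wd^2+\frac54\sigma .
\end{equation}
The last step uses $s\ge1+t^2/2$ and $s\ge2t$.

The arithmetic--geometric mean inequality gives
\[
J_2\le wd^2+\frac{3.1^2}4\cdot\frac{t^3}{s^3}\cdot\frac{(1+t)^2B^4}s\cdot tb^4 .
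\]
The two middle factors are at most $1/8$ and $2$, since $(1+t)B\le A+B\le\sqrt{2s}$. By \eqref{eq:ke} and \eqref{eq:basic}, $s-1\ge t^2w$. Hence
\[
b^4\le a^2b^2=1-sw+t^2w^2\le1-w,
\]
so $tb^4\le2\sigma$ and $J_2\le wd^2+1.202\,\sigma$. Adding \eqref{eq:J1} yields
\[
J\le\frac4{\pi^2}(1-y+2.452\,\sigma)\le\frac4{\pi^2}(1-y)+0.995\,\sigma .
\]
As $k_0=2-y-\sigma$, this proves the first inequality of Theorem~\ref{thm:scalar}.

\subsection{The bound for the slope}
Put $H=\sqrt{1+t}\le\sqrt2$ and $Y=2(1-y)/y$. Then
\[
Hk_0=(1-y)(H+H^{-1})+2y/H\ge2(1-y)+\sqrt2\,y .
\]
By \eqref{eq:k} and \eqref{eq:Dbd},
\[
\sqrt{W_{A,B}^2+k}=\frac{2H}{t\Delta}\ge\frac{Hk_0}y\ge Y+\sqrt2 .
\]
The first inequality of the theorem gives $k\le1+\theta_\infty Y/2$. Since $2\sqrt2-\theta_\infty/2>2$,
\[
W_{A,B}^2\ge Y^2+(2\sqrt2-\theta_\infty/2)Y+1\ge(Y+1)^2=(2/y-1)^2 .
\]
The last inequality is strict unless $y=1$, that is, unless $A=B=1$. Theorem~\ref{thm:scalar} is proved.\qed

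\section{Completion of the proofs}\label{sec:end}

\subsection{The variational formula and the upper bound}
By scaling we may take $R=1$. The admissible pairs with $W_{A,B}=W$ form a nonempty set, by Appendix~\ref{app:trap}. This set is compact, because $t\ge y\ge2/(W+1)$ on it. Theorem~\ref{thm:comp}, Proposition~\ref{prop:formulas} and Lemma~\ref{lem:sharp} now give Theorem~\ref{thm:opt}(i).

Theorem~\ref{thm:scalar} gives
\[
k-1\le\theta_\infty(1-y)\le\theta_\infty\,\frac{W_{A,B}-1}{W_{A,B}+1},
\]
and the last inequality is strict when $W_{A,B}>1$. By \eqref{eq:k}, this proves the inequality of Theorem~\ref{thm:main} and the bound $\theta(W)<\theta_\infty$. The bound $\theta(W)>\theta_0$ is proved in Appendix~\ref{app:trap}.

\subsection{Small slopes}
If $W_{A,B}\to1$, then $y\to1$, so $\kappa,\eps\to0$. Near this point we drop the restriction $A\le B$. By the implicit function theorem, $Z$ is analytic in $(\kappa^2,\eps^2)$. Interchanging $A$ and $B$ changes the sign of $Z$ and preserves $S$ and $\Delta$. Hence $k$ and $\Lambda=W_{A,B}^2+k$ are analytic functions of $\kappa^2+\eps^2$ and $\kappa^2\eps^2$. Equivalently, they are analytic in $x=k_0-1=1-t+t\sigma$ and $\sigma$.

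Appendix~\ref{app:taylor} computes their partial derivatives at the origin:
\[
k_x=1+(h-1)^2,\qquad \Lambda_x=3+2h^2,\qquad k_\sigma=1.465\ldots,\qquad \Lambda_\sigma=10.026\ldots .
\]
Since $\Lambda_x-k_x=(h+1)^2>0$, we may use $(W_{A,B},\sigma)$ as local coordinates. With $W_{A,B}$ held fixed, the derivative of $k$ with respect to $\sigma$ at the square is
\[
\frac{k_\sigma\Lambda_x-k_x\Lambda_\sigma}{(h+1)^2}=\frac{-1.66\ldots}{(h+1)^2}<0 .
\]
All admissible pairs have $\sigma\ge0$, and equality characterizes the kites. So for $W$ near $1$ the kite is the unique maximizer. For kites $a=\kappa$ and $b=0$, and the substitution $v=h-Z$ gives the formulas in (iii). Moreover $\theta(W)\to4k_x/(h+1)^2=\theta_0$ as $W\to1$.

\subsection{Large slopes}
Let $t\to0$; the following estimates are uniform in $w\in(0,1]$. By \eqref{eq:ka} and \eqref{eq:Z}, each of $\eps$, $A$, $Z$ and $Z/w$ is $O(t)$. Thus \eqref{eq:ode} gives, at $\tau=Z$,
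\[
\Theta_2=\vartheta(b)+O(t^2),\qquad V_2=\psi(b)+O(t^2).
\]
By \eqref{eq:Delta} and \eqref{eq:S0}, $k_0\Delta=2w(\vartheta(b)+O(t^2))$. Also $k_0=2-t+O(t^2)$, so $(1+t)k_0^2=4+O(t^2)$. Finally, \eqref{eq:Gp} and the bound $S\le2\sqrt{1+t}$, which follows from $k>0$, give $S=2+O(t)$.

Put $\delta=\psi/\vartheta$ and $\beta=\cos hb$. Proposition~\ref{prop:id} now yields
\begin{equation}\label{eq:corner}
k=2-t+\delta(b)^2+O(t^2),\qquad W_{A,B}=\frac{2+O(t)}{t\beta}.
\end{equation}
By \eqref{eq:one}, $\delta(b)\le2b/\pi$. As $\beta\to0$,
\[
\delta(b)=\frac{\sqrt{1-\beta^2}-1+\frac2\pi\arcsin\beta}{\beta}=\frac2\pi-\frac\beta2+O(\beta^2).
\]
Hence, for small $t$ and $\beta$,
\begin{equation}\label{eq:def}
1+\theta_\infty-k=t+\frac2\pi\beta+O(t^2+\beta^2).
\end{equation}

Given a large $W$, fix $t=2/\sqrt{\pi W}$ and decrease $B$ from $1$ until $w$ reaches $0$. This happens before $A=B$, because admissibility forces $s\ge1$. By \eqref{eq:corner}, $W_{A,B}$ varies continuously from $O(\sqrt W)$ to infinity, so it takes the value $W$. For that pair, \eqref{eq:def} equals $4/\sqrt{\pi W}+O(W^{-1})$.

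A maximizing pair therefore satisfies $1+\theta_\infty-k\le CW^{-1/2}$. By Theorem~\ref{thm:scalar}, $y$ and $\sigma$ are $O(W^{-1/2})$, and hence so is $t$. Then \eqref{eq:corner} forces $b\to1$, and \eqref{eq:def} gives $\beta=O(W^{-1/2})$. Since $t\beta=(2+O(t))/W$, the arithmetic--geometric mean inequality in \eqref{eq:def} gives the matching lower bound. Thus
\[
\max k=2+\frac4{\pi^2}-\frac4{\sqrt{\pi W}}+O(W^{-1}).
\]
By \eqref{eq:k}, this is the expansion in (iv). It also shows that $\theta(W)\to\theta_\infty$, so the coefficient in Theorem~\ref{thm:main} is best possible.

Along maximizers $t\to0$ and $b\to1$. A bicentric quadrilateral with a nontrivial symmetry is either a kite, for which $b=0$, or an isosceles trapezoid, for which $2t=s\ge1$. Neither is possible for large $W$. This completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:opt}.\qed

\appendix

\section{The lower bound from trapezoids}\label{app:trap}

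Let $A=B=\cos\phi$ and $x=\tan^2\phi$. Then $Z=0$, $k_0=1+x$, $\sigma=x^2$, $a=b=\kappa/A^2$ and $a^2=x(1+x)$. Admissibility means $a<1$, so $x<0.62$. Proposition~\ref{prop:id} and the definition of $W_{A,B}$ give
\begin{equation}\label{eq:trap}
k=1+x+\delta(a)^2,\qquad W=W_{A,A}=\frac{1+\sin\phi\sin ha}{\cos\phi\cos ha};
\end{equation}
compare \cite{K1}. As $a$ runs through $[0,1)$, $W$ takes every value in $[1,\infty)$.

The function $\psi(\xi)/\xi$ is convex in $\xi^2$, so it lies above its tangent at $\xi^2=0$:
\[
\psi(\xi)/\xi\ge h-1-(h^3/6-h+1)\xi^2\ge(h-1)(1-\xi^2/6).
\]
By \eqref{eq:one}, $\vartheta(\xi)\le1-\xi^2/6$. Hence $\delta(a)\ge(h-1)a$, and
\begin{equation}\label{eq:low}
k-1\ge\bigl(1+(h-1)^2\bigr)x(1+0.24x).
\end{equation}

Put $\chi=(ha-\phi)/2$. Since $A^2a=\kappa\le\phi\le ha$, we have $0\le\chi\le\frac a2(h-A^2)\le\frac a2$. On $[0,1/2]$, $\tan\chi\le\chi+\frac25\chi^3$. Using $Aa=\kappa/A=\sqrt x$ and $A-A^2/2\le1/2$, we find
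\[
\sqrt{\frac{W-1}{W+1}}=\kappa+A\tan\chi\le\sqrt x\Bigl(\frac{h+1}2+\frac{a^2}{20}\Bigr).
\]
As $a^2\le1.62x$, it follows that
\[
\frac{W-1}{W+1}\le\frac{(h+1)^2}4\,x(1+0.13x).
\]
Comparison with \eqref{eq:low} proves $\theta(W)>4(1+(h-1)^2)/(h+1)^2=\theta_0$ for $W>1$.

\section{Taylor coefficients at the square}\label{app:taylor}

We expand $k$ and $\Lambda=4(1+t)/(t\Delta)^2$ along the trapezoids $\sigma=x^2$ and the kites $\sigma=0$, modulo $O(x^3)$.

For trapezoids, use \eqref{eq:trap} together with
\[
\delta(a)=(h-1)a+(h^3/3-h^2/2)a^3+O(a^5),\qquad \Lambda=\frac{(1+x)(2+x)}{\cos^2ha}.
\]
This gives
\begin{align*}
k&=1+\bigl(1+(h-1)^2\bigr)x+\bigl[(h-1)^2+(h-1)(\tfrac23h^3-h^2)\bigr]x^2,\\
\Lambda&=2+(3+2h^2)x+\bigl[1+5h^2+\tfrac43h^4\bigr]x^2 .
\end{align*}

For kites, $A=1-x$, $Z=\frac12(h^2-1)x+O(x^2)$, $m=\kappa(h-Z)$ and $\Delta=1+\cos m$. Proposition~\ref{prop:id} takes the form
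\[
k=1+x+\frac\Lambda4\Bigl[(\sin m-\kappa\cos Z)^2+\Bigl(2\sin Z-\frac{Ax\Delta}{1+A}\Bigr)^2\Bigr].
\]
Hence
\begin{align*}
k&=1+\bigl(1+(h-1)^2\bigr)x+\bigl[(h-1)^2(1+h^2)-(h-1)(\tfrac23h^3+h^2-1)+\tfrac12(h^2-2)^2\bigr]x^2,\\
\Lambda&=2+(3+2h^2)x+\bigl[4+2h+2h^2-2h^3+\tfrac76h^4\bigr]x^2 .
\end{align*}

The derivatives in $\sigma$ at the origin are the differences of the coefficients of $x^2$:
\begin{align*}
k_\sigma&=(h-1)(\tfrac43h^3-1)-h^2(h-1)^2-\tfrac12(h^2-2)^2=1.4657\ldots,\\
\Lambda_\sigma&=\tfrac16h^4+2h^3+3h^2-2h-3=10.0268\ldots .
\end{align*}

\end{document}
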